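\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathrm H}
\newcommand{\nonp}{(\text{\rm non-}p)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Finiteness for the Brauer group of K3 surfaces]
{A short proof of finiteness for the Brauer group of K3 surfaces
in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
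Let $X$ be a K3 surface over a finitely generated field $k$ of
characteristic $p>0$. Skorobogatov and Zarhin, and Ito for $p=2$, showed
that $\Br(X)$ is finite modulo constant classes and $p$-primary torsion.
We deduce this from the Tate conjecture for $X$ by the positivity argument
that proves the non-vanishing of Dirichlet $L$-functions at $s=1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a finitely generated extension of $\F_p$. Fix a separable
closure $k_s$ and put $\Gamma=\Gal(k_s/k)$. The letters $\ell$ and
$\lambda$ always denote primes other than $p$, and ``almost all'' means
``all but finitely many''. For an abelian group $B$ put $B/n=B/nB$. We
denote the $\ell$-primary torsion subgroup of $B$ by $B\{\ell\}$, and the
direct sum of these subgroups by $B\nonp$.

Let $X$ be a K3 surface over $k$ and let $\bar X=X\times_k k_s$. All
cohomology is \'etale. The classes in $\Br(X)=\HH^2(X,\mathbb G_m)$ that
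come from $\Br(k)$ form a subgroup $\Br_0(X)$.

We recall some standard facts, for which see \cite{SZ08,SZ15}. The group
$\NS(\bar X)=\Pic(\bar X)$ is free of finite rank, and its intersection
form is non-degenerate. The action of $\Gamma$ on it has finite image, so
$\HH^1(k,\NS(\bar X))$ is finite. Put $\NS(X)=\NS(\bar X)^\Gamma$. The
$\Z_\ell$-cohomology of $\bar X$ has no torsion, so
$\HH^2(\bar X,\Z_\ell(1))/\ell^n=\HH^2(\bar X,\mu_{\ell^n})$. If $T_\ell$
denotes the $\ell$-adic Tate module of $\Br(\bar X)$, then the Kummer
sequence gives $\Br(\bar X)\{\ell\}=T_\ell\otimes\Q_\ell/\Z_\ell$ and a
$\Gamma$-equivariant exact sequence of free $\Z_\ell$-modules of finite
rank
\begin{equation}\label{kummer}
0\longrightarrow\NS(\bar X)\otimes\Z_\ell\longrightarrow
\HH^2(\bar X,\Z_\ell(1))\longrightarrow T_\ell\longrightarrow0 .
\end{equation}

The Tate conjecture for $X$ is the equality
$\NS(X)\otimes\Q_\ell=\HH^2(\bar X,\Q_\ell(1))^\Gamma$. For odd $p$ it is
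a theorem of Madapusi Pera \cite[Thm.~1]{MP}. For $p=2$ see
\cite[Thm.~A.1]{KMP} and \cite{IIK}. The orthogonal complement of
$\NS(\bar X)$ splits \eqref{kummer} over $\Q_\ell$, so the conjecture
amounts to
\begin{equation}\label{tate}
T_\ell^{\,\Gamma}=0\quad\text{for every }\ell.
\end{equation}

The purpose of this note is to give a short proof of the following theorem
of Skorobogatov and Zarhin \cite[Thm.~1.3]{SZ15}, which was extended to
$p=2$ by Ito \cite{Ito}.

\begin{thm}\label{main}
For every K3 surface $X$ over a finitely generated field $k$ of
characteristic $p>0$, both $\Br(\bar X)^\Gamma\nonp$ and
$[\Br(X)/\Br_0(X)]\nonp$ are finite.
\end{thm}

One more paragraph of algebra gives the other main result of that paper
\cite[Thm.~1.2]{SZ15}. Both theorems are proved in Section~\ref{K3}.

\begin{thm}\label{modl}
With the same $X$ and $k$, for almost all $\ell$ the $\Gamma$-module
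$\HH^2(\bar X,\mu_\ell)$ is semisimple and its subspace of invariants is
$\NS(X)/\ell$.
\end{thm}

Like the earlier proofs, ours starts from \eqref{tate}. This cannot be
avoided, since \eqref{tate} follows from Theorem~\ref{main}. The problem
is to pass from \eqref{tate} to the vanishing of $(T_\ell/\ell)^\Gamma$
for almost all $\ell$. In \cite{SZ15,Ito} this is done with the integral
Kuga--Satake construction and Zarhin's theorems on the $\ell$-torsion of
abelian varieties. Cadoret, Hui and Tamagawa \cite{CHT17,CHT23} treated
all smooth projective varieties that satisfy the Tate conjecture for
divisors, using the theory of weights \cite{WeilII}, Gabber's
torsion-freeness theorem and de Jong's alterations. Qin
\cite[Thm.~1.2]{Qin} found a more direct proof of their result. It still
needs Gabber's theorem, the hard Lefschetz theorem with
$\Z_\ell$-coefficients, alterations and cohomological purity.

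None of these tools enters our deduction. Besides \eqref{tate} and the
basic properties of \'etale cohomology, the proof of Theorem~\ref{main}
quotes three results: the Weil conjecture for K3 surfaces, the trace
formula on a curve, and Hilbert's irreducibility theorem. The idea is as
follows. If $T_\ell/\ell$ had a non-zero invariant for infinitely many
$\ell$, then the $L$-function of $(T_\ell)$ on a suitable curve would
split over $\CC$ into Euler products, one of them the zeta function of the
curve. By \eqref{tate} this $L$-function has no pole at $s=1$, so another
factor would vanish there. Positivity rules this out.

Two ideas are borrowed. The use of ultraproducts of the fields
$\bar\F_\ell$ in this problem comes from \cite{CHT23} and from the work of
Cadoret \cite{Cad}, which is the closest to ours in method. She develops
the theory of weights for such coefficients and applies it to the
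reductions of compatible systems. Results like Corollaries~\ref{inv}
and~\ref{ss} are known from that work and from \cite{BGP}, and we do not
claim their statements as new. The positivity argument is classical. It
goes back to Hadamard, de la Vall\'ee Poussin, Landau and Rankin, and
Deligne uses versions of it in \cite[\S3]{WeilI} and \cite[\S2]{WeilII}.
Our contribution is the observation that this argument suffices on its
own, once it is combined with an elementary bound on degrees. We need no
estimate for the weights of $\HH^1_c$ and no control of ramification.

\section{$L$-functions}\label{Lfun}

By a \emph{curve} we mean a smooth, affine, geometrically connected curve
$C$ over a finite field $\F_q$ of characteristic $p$. Put $\pi=\pi_1(C)$
and let $\bar\pi\subset\pi$ be the geometric fundamental group. The
quotient $\pi/\bar\pi$ is topologically generated by the arithmetic
Frobenius $F$. For a closed point $x$ let $F_x\in\pi$ be an arithmetic
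Frobenius element at $x$. Its image in $\pi/\bar\pi$ is $F^{\deg x}$.

All representations are finite-dimensional. Those over $\Q_\ell$ or over
the discrete field $\bar\F_\ell$ are assumed continuous, but those over
$\CC$ are not. For a representation $A$ of $\pi$ define the formal power
series
$$L(A,t)=\prod_x\det(1-t^{\deg x}F_x\mid A)^{-1}.$$
It is multiplicative in short exact sequences. The following theorem is
due to Grothendieck and Deligne \cite[Rapport, Thm.~3.1; Fonctions $L$
mod $\ell^n$, Thm.~2.2]{SGA}.

\begin{thm}\label{trace}
Let $A$ be a representation of $\pi$ over $\Q_\ell$ or $\bar\F_\ell$. Then
$L(A,t)=P(A,t)/Q(A,t)$, where $P(A,t)$ is a polynomial and
$$Q(A,t)=\det(1-qtF\mid A^{\bar\pi}).$$
\end{thm}

This is the cohomological formula for the $L$-function of the sheaf
attached to the dual of $A$. For this sheaf $\HH^0_c=0$, as $C$ is affine,
and $\HH^2_c=(A^{\bar\pi})^\vee(-1)$. Note that
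\begin{equation}\label{Q}
Q(A,1/q)\neq0\quad\text{if and only if}\quad A^\pi=0.
\end{equation}

\begin{lem}\label{schur}
If $A$ is an irreducible representation of $\pi$ over $\bar\F_\ell$ and
$\dim A<\ell$, then $1/q$ is a simple root of $Q(\End A,t)$.
\end{lem}

\begin{proof}
We have $\End A=\bar\F_\ell\oplus\End^0A$, where $\End^0A$ is the kernel
of the trace. Hence $Q(\End A,t)=(1-qt)\,Q(\End^0A,t)$. Schur's lemma
gives $(\End^0A)^\pi=0$, and we apply \eqref{Q}.
\end{proof}

\begin{lem}\label{pos}
Let $W\neq0$ be a complex representation of $\pi$ on which all eigenvalues
of all $F_x$ have absolute value $1$. Suppose that $Z(t)=L(\End W,t)$ is a
rational function whose poles in $\CC$ all lie on the circle $|t|=1/q$.
Then $Z$ has a pole at $1/q$.
\end{lem}

\begin{proof}
The Euler factor of $Z$ at $x$ is
$$Z_x(t)=\exp\Big(\sum_{n\geq1}|\tr(F_x^n\mid W)|^2\,
\frac{t^{n\deg x}}{n}\Big).$$
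It has non-negative coefficients and constant term $1$, so each
coefficient of $Z$ is at least the corresponding coefficient of $Z_x$.
Being the inverse of a non-constant polynomial, $Z_x$ is not a polynomial.
Hence $Z$ is not a polynomial, and so it has a pole $t_0\in\CC$. The
series $Z$ converges for $|t|<1/q=|t_0|$, and
$Z(r/q)\geq|Z(rt_0)|\to\infty$ as $r\to1$ from below.
\end{proof}

\section{Compatible systems}

Let $S$ be a smooth connected scheme of finite type over $\F_p$. A
\emph{pure system} on $S$ is a family $M=(M_\ell)_{\ell\neq p}$ of free
$\Z_\ell$-modules of finite rank with a continuous action of $\pi_1(S)$,
subject to the following condition. For each closed point $x\in S$ the
characteristic polynomial of $F_x$ on $M_\ell$ has rational coefficients,
is independent of $\ell$, and has all its complex roots on the unit
circle. The coefficients then lie in $\Z[1/p]$. Pure systems are stable
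under $\oplus$, $\Hom$ and pull-back. We put
$\bar M_\ell=M_\ell\otimes_{\Z_\ell}\bar\F_\ell$.

If $S$ is a curve, the series $L(M,t)=L(M_\ell\otimes\Q_\ell,t)$ lies in
$\Z[1/p][[t]]$, is independent of $\ell$, and reduces modulo $\ell$ to
$L(\bar M_\ell,t)$. By Theorem~\ref{trace} it belongs to
$\Q[[t]]\cap\Q_\ell(t)\subset\Q(t)$.

Let $A$ and $B$ be representations of a group $G$ over $\bar\F_\ell$, with
composition factors $(A_i)$ and $(B_j)$ listed with multiplicity. We write
$\langle A,B\rangle_G$ for the number of pairs $(i,j)$ with
$A_i\cong B_j$.

\begin{prop}\label{key}
Let $M$ and $N$ be pure systems on a curve $C$. Fix $\lambda$, and let
$e\geq0$ be the multiplicity of $1/q$ as a root of
$Q(\Hom(M_\lambda,N_\lambda)\otimes\Q_\lambda,t)$. Then
$\langle\bar M_\ell,\bar N_\ell\rangle_\pi\leq e$ for almost all $\ell$.
\end{prop}

\begin{proof}
Suppose that the inequality fails for all $\ell$ in an infinite set
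$\Sigma$. Put $E=M\oplus N$ and write $L(\End E,t)=f/g$ with
$f,g\in1+t\Q[t]$. After removing finitely many primes, every
$\ell\in\Sigma$ exceeds $\rk E$ and divides no denominator in $f$ or $g$.

Let $(A_{i,\ell})_{i\in I}$ and $(A_{j,\ell})_{j\in J}$ be the composition
factors of $\bar M_\ell$ and $\bar N_\ell$, where $I$ and $J$ are
disjoint. For $i,j\in I\cup J$ write
$$L(\Hom(A_{i,\ell},A_{j,\ell}),t)=P_{ij,\ell}/Q_{ij,\ell}$$
as in Theorem~\ref{trace}. Passing to an infinite subset of $\Sigma$, we
may assume that the following data, for which there are finitely many
possibilities, do not depend on $\ell$: the sets $I$ and $J$, the numbers
$\dim A_{i,\ell}$ and $\deg Q_{ij,\ell}$, and the set of pairs $(i,j)$
with $A_{i,\ell}\cong A_{j,\ell}$.

\smallskip
\emph{Step 1: passage to $\CC$.}
Choose a maximal ideal of $R=\prod_{\ell\in\Sigma}\bar\F_\ell$ that
contains $\bigoplus_{\ell\in\Sigma}\bar\F_\ell$. Its residue field has
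characteristic $0$ and cardinality at most that of $\CC$, so it embeds in
$\CC$. This gives a homomorphism of $\Z[1/p]$-algebras
$\varphi\colon R\to\CC$, which we apply to matrices and power series
coefficient by coefficient.

After a choice of bases, $(A_{i,\ell})_{\ell\in\Sigma}$ is a matrix
representation of $\pi$ over $R$. Applying $\varphi$ we get a complex
representation $W_i$. The product over $i\in I$ of the characteristic
polynomials of $F_x$ on $W_i$ is the characteristic polynomial of $F_x$ on
$M$, because the corresponding identity holds over each $\bar\F_\ell$. The
same is true for $J$ and $N$. Hence the eigenvalues of $F_x$ on each $W_i$
have absolute value $1$, and the series $L_{ij}=L(\Hom(W_i,W_j),t)$
satisfy
\begin{equation}\label{prod}
L_{ji}=\overline{L_{ij}},\qquad
\prod_{i\in I,\ j\in J}L_{ij}=L(\Hom(M,N),t),
\end{equation}
where the bar denotes complex conjugation of coefficients.

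\smallskip
\emph{Step 2: the poles of $L_{ij}$.}
By multiplicativity we have, in $\bar\F_\ell[t]$,
$$g\prod_{i,j\in I\cup J}P_{ij,\ell}=f\prod_{i,j\in I\cup J}Q_{ij,\ell}.$$
All factors have constant term $1$, so
$\deg P_{ij,\ell}\leq\deg f+(\rk E)^2$. As this bound is independent of
$\ell$, the families $(P_{ij,\ell})_\ell$ and $(Q_{ij,\ell})_\ell$ are
polynomials over $R$. Let $P_{ij},Q_{ij}\in\CC[t]$ be their images under
$\varphi$. Then $L_{ij}=P_{ij}/Q_{ij}$ is a rational function.

Fix a closed point $x\in C$ and let $\chi$ be the characteristic
polynomial of $F_x$ on $\End E$. Write
$Q_{ij,\ell}=\prod_\nu(1-q\alpha_{\nu,\ell}\,t)$. Since $F_x$ acts on
$\bar\pi$-invariants as $F^{\deg x}$, each $\alpha_{\nu,\ell}^{\deg x}$ is
an eigenvalue of $F_x$ on a subquotient of $\End\bar E_\ell$. Thus
$\chi(\alpha_{\nu,\ell}^{\deg x})=0$. The complex number
$\alpha_\nu=\varphi((\alpha_{\nu,\ell})_\ell)$ satisfies the same
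equation, so $|\alpha_\nu|=1$. As $Q_{ij}=\prod_\nu(1-q\alpha_\nu t)$, all
poles of $L_{ij}$ in $\CC$ lie on the circle $|t|=1/q$.

Let $e_{ij}\in\Z$ be the order of the pole of $L_{ij}$ at $1/q$, a zero
being counted negatively. By \eqref{prod} we have $e_{ij}=e_{ji}$. By
Lemma~\ref{schur} the derivative $Q'_{ii,\ell}(1/q)$ is non-zero for every
$\ell\in\Sigma$. These values form a unit of $R$, so $Q_{ii}'(1/q)\neq0$.
Therefore $e_{ii}\leq1$.

\smallskip
\emph{Step 3: positivity.}
Lemma~\ref{pos} for $W_i$ now gives $e_{ii}=1$. For $W=W_i\oplus W_j$ we
have $L(\End W,t)=L_{ii}L_{ij}L_{ji}L_{jj}$, so the same lemma gives
$2+2e_{ij}\geq1$. Since $e_{ij}$ is an integer, $e_{ij}\geq0$. If
$A_{i,\ell}\cong A_{j,\ell}$ for one, and hence for all, $\ell\in\Sigma$,
then $L_{ij}=L_{ii}$ and $e_{ij}=1$. Thus for $\ell\in\Sigma$ we have
$$\langle\bar M_\ell,\bar N_\ell\rangle_\pi\leq
\sum_{i\in I,\ j\in J}e_{ij}.$$
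By \eqref{prod} this sum is the order of the pole of
$L(\Hom(M,N),t)\in\Q(t)$ at $1/q$. It is at most $e$ by
Theorem~\ref{trace} over $\Q_\lambda$. This contradicts the choice of
$\Sigma$.
\end{proof}

Only the single prime $\lambda$ enters the bound. For this reason a
standard application of Hilbert's irreducibility theorem is enough to pass
from $S$ to a curve.

\begin{lem}\label{curve}
Let $\pi_1(S)$ act continuously on a free $\Z_\lambda$-module $\Lambda$ of
finite rank. There are a curve $C$ and a morphism $C\to S$ such that
$\rk\Lambda^{\pi_1(C)}=\rk\Lambda^{\pi_1(S)}$.
\end{lem}

\begin{proof}
Choose $g_1,\dots,g_r\in\pi_1(S)$ such that $\Lambda^{\pi_1(S)}$ is the
kernel of the map $\Lambda\to\Lambda^r$, $v\mapsto(g_iv-v)_i$. Choose
$m\geq1$ such that the non-zero minors of its matrix are non-zero modulo
$\lambda^m$. The rank of the map cannot drop when the $g_i$ are replaced
by elements with the same action on $\Lambda/\lambda^m$. So it suffices
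that $\pi_1(C)$ and $\pi_1(S)$ have the same image in
$\Aut(\Lambda/\lambda^m)$. Equivalently, $C\times_SS'$ should be
connected, where $S'\to S$ is the connected Galois cover whose group is
the image of $\pi_1(S)$.

As $S'$ is integral we may shrink $S$, and so assume that $S$ is finite
\'etale over an open subset $U\subset\mathbb A^n_{\F_p}$, where $n\geq0$.
Let $K=\F_p(u)$ with $u$ an indeterminate. The finite \'etale cover
$S'_K\to U_K$ is connected. Hilbert's irreducibility theorem for $K$
\cite[Thm.~13.4.2]{FJ} says that such a cover has a connected fibre over
some point of $U(K)$. The fibre of $S_K$ over this point is $\Spec K'$ for
a finite field extension $K'/K$, and $\Spec K'\times_SS'$ is connected.
The morphism $\Spec K'\to S$ extends to some curve $C$ with function field
$K'$, and this curve has the required property.
\end{proof}

\begin{cor}\label{inv}
Let $M$ be a pure system on $S$. If $M_\lambda^{\pi_1(S)}=0$ for one prime
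$\lambda$, then $(M_\ell/\ell)^{\pi_1(S)}=0$ for almost all $\ell$.
\end{cor}

\begin{proof}
By Lemma~\ref{curve} there is $C\to S$ with $M_\lambda^{\pi}=0$. Apply
Proposition~\ref{key} to the trivial system $(\Z_\ell)$ and the pull-back
of $M$. By \eqref{Q} we have $e=0$. So for almost all $\ell$ the
$\pi$-module $\bar M_\ell$ has no trivial composition factor.
\end{proof}

The next corollary is not needed for Theorem~\ref{main}.

\begin{cor}\label{ss}
Let $M$ be a pure system on $S$ such that every $F_x$ acts semisimply on
every $M_\ell\otimes\Q_\ell$. Then the $\pi_1(S)$-module $M_\ell/\ell$ is
semisimple for almost all $\ell$.
\end{cor}

\begin{proof}
Put $G=\pi_1(S)$. Choose $\lambda$ for which $d=\rk\End_G(M_\lambda)$ is
minimal, and take $C\to S$ as in Lemma~\ref{curve} for
$\Lambda=\End M_\lambda$. The action of $F$ on
$(\Lambda\otimes\Q_\lambda)^{\bar\pi}$ is semisimple, because that of its
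power $F_x$ is. Hence $e=d$ in Proposition~\ref{key} for $N=M$. Writing
$A=\bar M_\ell$, for almost all $\ell$ we get
\begin{equation}\label{end}
\langle A,A\rangle_G\leq\langle A,A\rangle_\pi\leq d\leq
\rk\End_G(M_\ell)\leq\dim\End_G(A).
\end{equation}
The first inequality holds because restriction can only split composition
factors further, and the last because $\End_G(M_\ell)$ is saturated in
$\End M_\ell$.

Put $h(B,B')=\dim\Hom_G(B,B')$. By Schur's lemma and left exactness we
always have $h(B,B')\leq\langle B,B'\rangle_G$. Suppose that a
$G$-submodule $B\subset A$ is not a direct summand. Then the restriction
map $\Hom_G(A,B)\to\End_G(B)$ is not surjective, so
$h(A,B)<h(A/B,B)+h(B,B)\leq\langle A,B\rangle_G$. It follows that
$$h(A,A)\leq h(A,B)+h(A,A/B)<\langle A,A\rangle_G,$$
contrary to \eqref{end}. Thus $A$ is semisimple, and hence so is
$M_\ell/\ell$.
\end{proof}

\section{K3 surfaces}\label{K3}

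Spread $X$ out to a smooth projective family of K3 surfaces over a smooth
connected scheme $S$ of finite type over $\F_p$ with function field $k$.
By smooth and proper base change, $\Gamma$ acts on
$\HH^2(\bar X,\Z_\ell(1))$, and so on all terms of \eqref{kummer}, through
its quotient $\pi_1(S)$. Moreover, the action of $F_x$ is that of the
arithmetic Frobenius on the cohomology of the geometric fibre at $x$.

\begin{prop}\label{pure}
The families $(\HH^2(\bar X,\Z_\ell(1)))$ and $(T_\ell)$ are pure systems
on $S$. For almost all $\ell$ we have $(T_\ell/\ell)^\Gamma=0$.
\end{prop}

\begin{proof}
For a K3 surface $Y$ over $\F_q$, the characteristic polynomial of the
geometric Frobenius on $\HH^2(\bar Y,\Q_\ell)$ has integer coefficients
independent of $\ell$, and its roots $\alpha$ satisfy $|\alpha|=q$, see
\cite{DeligneK3} or \cite[Thm.~1.6]{WeilI}. The eigenvalues of the
arithmetic Frobenius on $\HH^2(\bar Y,\Q_\ell(1))$ are the numbers
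$q/\alpha$, so the first family is pure. By \eqref{kummer}, the
characteristic polynomial of $F_x$ on $T_\ell$ is the quotient of those on
$\HH^2(\bar X,\Z_\ell(1))$ and on the lattice $\NS(\bar X)$. So the second
family is pure too. The last assertion follows from \eqref{tate} and
Corollary~\ref{inv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For every $\ell$ the group $\Br(\bar X)^\Gamma\{\ell\}$ is a subgroup of
$T_\ell\otimes\Q_\ell/\Z_\ell$ with Tate module $T_\ell^{\,\Gamma}=0$, so
it is finite. Its $\ell$-torsion subgroup is $(T_\ell/\ell)^\Gamma$, so by
Proposition~\ref{pure} it is zero for almost all $\ell$. Hence
$\Br(\bar X)^\Gamma\nonp$ is finite. By the Hochschild--Serre spectral
sequence, the kernel of $\Br(X)/\Br_0(X)\to\Br(\bar X)^\Gamma$ embeds in
the finite group $\HH^1(k,\NS(\bar X))$. Therefore
$[\Br(X)/\Br_0(X)]\nonp$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{modl}]
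The sequence \eqref{kummer} remains exact modulo $\ell$. Thus
Proposition~\ref{pure} gives
$\HH^2(\bar X,\mu_\ell)^\Gamma=(\NS(\bar X)/\ell)^\Gamma$ for almost all
$\ell$. The right-hand side equals $\NS(X)/\ell$ when $\ell$ is prime to
the order of $\HH^1(k,\NS(\bar X))$. Finally, Deligne showed that
Frobenius acts semisimply on $\HH^2(\bar Y,\Q_\ell)$ for every K3 surface
$Y$ over a finite field, see \cite{DeligneK3} and
\cite[Cor.~1.10]{DeligneLift}. So Corollary~\ref{ss} applies to the system
$(\HH^2(\bar X,\Z_\ell(1)))$.
\end{proof}

\end{document}
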